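\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\centerline{\Large\bf Flat and Tilted Interfaces in the 3D Ising Model}
\centerline{\Large\bf as a Poisson Gas of Handles}
\vskip .6cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .8cm

\begin{abstract}
We determine the low temperature genus distribution of interfaces in the
3D Ising model, for the flat orientation and for every tilted orientation
whose normal has three nonzero components. In the latter case the
interface is rough. We prove that as $\beta\to\infty$ the handles form an
ideal gas: when their mean number stays bounded, the number obeys a
Poisson law and becomes independent of the shape of the surface which
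carries them. The number of handles per plaquette is asymptotic to
$8e^{-32\beta}$ on the flat interface and to $\mu_0e^{-16\beta}$ on a
tilted one, where $\mu_0$ is a sum of nine determinants of order four.
These densities hold however large the longitudinal size of the lattice.
\end{abstract}

\section{Introduction}

An interface between two coexisting phases is usually modelled by a
height function. The Peierls surface of the 3D Ising model is not of this
kind, since it has overhangs and handles. The success of height models
suggests that the handles are small and have little effect on the shape
of the surface.

The evidence on this point has been numerical. In ref.~\cite{cgv} the
genus of the interface was found to grow in proportion to its area, and in
ref.~\cite{dot} the genus of cluster boundaries was compared with a
Poisson law. Caselle, Gliozzi and Magnea~\cite{cgm} then simulated the
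flat interface over a wide range of temperatures. They conjectured that
the number of configurations of genus $g$ and mean area $A(g)$ is
\begin{equation}
N(g)\propto\frac{(\mu A(g))^{g-1}}{(g-1)!}\,,\qquad
\mu=\mu_0\,e^{-2\beta l_h}\,,
\label{conj}
\end{equation}
and fitted $l_h\sim14$, $\mu_0\sim7.5$ for
$0.28\lesssim\beta\lesssim0.41$. They also reported a stiffness which
grows with $g$.

Rigorous work has concentrated on the height. The flat interface is rigid
at low temperature~\cite{dob}, and its highest excursions are understood
in detail~\cite{gl}. A tilted interface reduces at zero temperature to a
random lozenge tiling~\cite{ck,bgv}. Laslier and Lubetzky~\cite{ll} have
recently proved that it is rough at small positive temperature, with a
Gaussian scaling limit. As far as we know, neither the distribution of
the genus nor the density of handles has been derived for any orientation.

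In this paper we prove eq.~(\ref{conj}) in the low temperature limit, for
both rigid and rough interfaces, and compute its two constants. For the
flat interface $l_h=16$ and $\mu_0=8$. For a tilted one $l_h=8$, so that a
handle costs only half as much (see sect.~4.1 below), and $\mu_0$ depends
on the orientation (sect.~4.3). We obtain more than eq.~(\ref{conj}): the
handles in different regions are independent, and their number decouples
from the shape of the interface (sects.~4.5 and 4.6).

The main difficulty is to discard all handles but the smallest. On a
tilted surface an overhang cannot in general be removed by a local change,
so the Peierls argument fails, and yet we need the exact power of
$e^{-\beta}$. We get it from an inequality between the mean numbers of
occurrences of spin patterns, which allows one to cut any pattern into
slices without overhangs (sect.~4.4). The inequality comes from the four
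functions theorem~\cite{ad}. Comparing two surfaces through their maximum
and minimum is a familiar idea, developed in particular in
ref.~\cite{sh}. The last step follows Chen's approach to Poisson
approximation~\cite{chen}.

Let us also state the limits of these results. They are asymptotic in
$\beta$, and do not reach the flat interface above its roughening
temperature, where the fit of ref.~\cite{cgm} was made. The transverse size
of the lattice may be exponentially large in $\beta$, with any rate, but not
larger. No result of ref.~\cite{ll} is used.

\section{Stepped surface model}

We picture a spin as a unit cube, and a frustrated link as the plaquette
between two cubes of opposite sign. If a nonconstant configuration on
$\Z^3$ is nonincreasing in the three coordinate directions, its plaquettes
form a {\it stepped surface}. The projection of this surface along
$u=(1,1,1)$ is a lozenge tiling. The link $(x,x+e_i)$ projects on an edge
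of the triangular lattice $\Z^3/\Z u$, which is the short diagonal of the
corresponding lozenge.

Let $p=(p_1,p_2,p_3)$, with $p_i>0$ and $\sum p_i=1$. We use the following
known facts \cite{ken,ckp,sh,kos}; see ref.~\cite{gor} for a review.

\begin{description}
\item{a]} Among the translation invariant measures on tilings in which the
three lozenges have densities $p_i$, exactly one, $\pi_p$, has the maximal
entropy per lozenge $S(p)$. It is ergodic, and gives positive probability
to every finite piece of a tiling of the plane.

\item{b]} Fix on the boundary of an $r\times r$ rhombus the heights of a
stepped surface which stays at bounded distance from a plane of normal $p$.
The number of stepped surfaces with these boundary heights is
$\exp(r^2S(p)+o(r^2))$.

\item{c]} Write a lozenge as a pair $(b,w)$ of a black and a white triangle.
The $\pi_p$-probability of $k$ given lozenges is the $k\times k$ minor of
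the inverse Kasteleyn matrix on their triangles, multiplied by their
Kasteleyn weights. For $p=u/3$ it is $3^{-k}\det[\kappa(b_i,w_j)]$. When the
squared distance from $b$ to $w$ on the honeycomb lattice is
$1,4,7,13,16,25$, one has respectively
\begin{equation}
\kappa=1,\ -\rho,\ \rho-1,\ \rho/2,\ 2-2\rho,\ -\rho/2\,,
\qquad \rho=\frac{3\sqrt3}{2\pi}\,.
\label{kappa}
\end{equation}
\end{description}

Under $\pi_p$ the variance of a height difference grows as the logarithm of
the distance. For a finite nonconstant spin pattern $\xi$, we denote by
$\pi_p(\xi)$ the mean number of its occurrences per lozenge.

\section{The interface}

Let $k_1,k_2\ge0$ be integers. We identify the sites of $\Z^3$ modulo
$(L_s,0,-k_1)$ and $(0,L_s,-k_2)$, and put
\[
n=\frac{(k_1,k_2,L_s)}{k_1+k_2+L_s}\,,\qquad t(x)=n\cdot x\,,\qquad
A_0=L_s(k_1+k_2+L_s)\,.
\]
Each unit interval of $t$ contains $A_0$ sites. The spins are fixed to $+$
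on the {\it floor} $t\le0$ and to $-$ on the {\it ceiling} $t>L_t$, with
$L_t$ an integer. These two walls replace the antiperiodic condition of
ref.~\cite{cgm}. The other spins are free, with the usual weight
$\exp(\beta\sum_{\av{xy}}s_xs_y)$. Equivalently,
\[
P(s)=Z^{-1}e^{-2\beta|\partial s|}\,,
\]
where $\partial s$ is the set of frustrated links, or plaquettes.

In the {\it flat} case $k_1=k_2=0$ and $L_s$ is even. In the {\it tilted}
case $n\to p$, with all $p_i>0$. We fix an arbitrary $K>0$ and take all
limits along any sequence with
\begin{equation}
\beta\to\infty\,,\qquad L_s\ge\beta\,,\qquad L_t\to\infty\,,\qquad
L_t\le e^{K\beta}\,.
\label{limit}
\end{equation}
Constants $C$ may depend on $K$, on $p$ and on the sizes of fixed boxes.
Distances are in the maximum norm, and $B_r=[-r,r]^3$. Sets of sites are
connected through links, and sets of plaquettes through common points.

As in ref.~\cite{cgm}, we first remove the bubbles. Take the $-$ cluster of
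the ceiling, and then the component of its complement which contains the
floor. The {\it cleaned} configuration $\bar s$ is $+$ on this component
and $-$ elsewhere. It is {\it clean}, meaning that each sign occupies a
connected set. The construction shows that for a clean $c$ one has
$\bar s=c$ if and only if
\begin{equation}
\parbox{.8\textwidth}{$s=c$ at the ends of all links of $\partial c$, and
each $-$ end is joined to the ceiling by a path of $-$ spins of $s$.}
\label{char}
\end{equation}
The interface is $I=\partial\bar s\subset\partial s$. We consider the
following observables.

\begin{description}
\item{$Area$}

The area is $A=|I|$. A frustrated link $(x,x+e_i)$ is {\it reversed} if the
spin at $x$ is $-$. A {\it defect} is either a reversed link with $n_i>0$,
to which we give weight 2, or any frustrated link with $n_i=0$, to which we
give weight 1. If $n_i>0$ there are $n_iA_0$ lattice lines in direction
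$i$, each running from floor to ceiling. Hence $A-A_0$ is the total weight
of the defects of $I$.

\item{$Genus$}

Following ref.~\cite{cgv}, we resolve the contact lines according to the
sign. At an edge common to four plaquettes we glue the two which bound the
same $-$ cube. Each vertex is then split into one copy for each cycle of
plaquettes around it. This gives a closed orientable surface, which is
connected because $\bar s$ is clean. It separates floor from ceiling, so
its genus satisfies $g\ge1$. The number of handles is $G=g-1$.

\item{$Bare~interface$}

A {\it seat} of a clean configuration is a site $x$ together with one of
the types in Table~I. We require that $x+B_4$ contain no defect, that the
listed spins be present, and that the listed sites be free. Flipping these
sites produces an {\it elementary handle}, and flipping them back
{\it heals} it. Let $Y$ be the number of seats of $\bar s$ and $X$ the
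number of its elementary handles. The bare interface $J$ is obtained by
healing all of them.
\end{description}

\begin{center}
\begin{tabular}{|c|c|l|l|c|}\hline
case & type & spins of the seat & sites flipped & versions\\ \hline
tilted & a & $+$ at $1\bar11,\ \bar111$; $-$ at $000$ & $101,\ 011$ & 3\\ \hline
tilted & b & $+$ at $101,\ 11\bar1$; $-$ at $010,\ 200$ & $000,\ 100,\ 110$ & 6\\ \hline
flat & c & $+$ for $x_3\le0$; $-$ above & $\bar100,\ 000,\ 100,\ 001,\ 011$ & 4\\ \hline
flat & d & $+$ for $x_3\le0$; $-$ above & $\bar101,\ 101,\ 002,\ 102$ & 4\\ \hline
\end{tabular}
\vskip2mm
{\bf Table I.} {\it Elementary handles. Coordinates are relative to $x$,
and $\bar1=-1$. The versions are obtained by permuting the axes (tilted
case) or by rotating about the vertical axis (flat case).}
\end{center}

\section{Results}

In the flat case put $l_h=16$ and $\mu_0=8$. In the tilted case put $l_h=8$
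and $\mu_0=\sum_\xi\pi_p(\xi)>0$, where $\xi$ runs over the nine versions of
the seats a and b. Let
\[
\mu=\mu_0\,e^{-2\beta l_h}\,,\qquad\lambda=\mu A_0\,,
\]
and let $P(g,J)$ be the joint distribution of the genus and the bare
interface.

\begin{theorem}
In the limit (\ref{limit}), in both cases, $\av A/A_0\to1$ and
\begin{equation}
\sum_{g\ge1}\sum_J\big|\,g\,P(g+1,J)-\lambda\,P(g,J)\big|=o(\lambda)\,.
\label{rec}
\end{equation}
Moreover:
\begin{description}
\item{\rm a]} $\av{g-1}=(1+o(1))\,\mu\av A$.
\item{\rm b]} If $\lambda\to\infty$, then $\av{|g-1-\lambda|}=o(\lambda)$.
\item{\rm c]} If $\lambda$ stays bounded, then
\begin{equation}
\sum_{g\ge1}\sum_J\Big|P(g,J)-e^{-\lambda}\frac{\lambda^{g-1}}{(g-1)!}\,P(J)\Big|\to0\,.
\label{poisson}
\end{equation}
Project the lattice along $u$ and cut the resulting torus into a fixed
number of equal parallelograms. The numbers of elementary handles above
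them are then asymptotically independent Poisson variables with equal means.
\end{description}
\end{theorem}

For $\lambda$ of order one, $L_s$ is of order $e^{\beta l_h}$, so that
(\ref{limit}) allows $L_t$ to be any fixed power of $L_s$. The proof
occupies sects.~4.1--4.5.

\subsection{Size of the smallest handles}

We first write the Euler relation as a sum of local indices, in the manner
of ref.~\cite{ban}. The {\it block} at $x$ is $x+\{0,1\}^3$. It is a
{\it point contact} if its $+$ sites are exactly two opposite corners. Let
$D$ be the number of point contacts, and $\mathcal M$ the complex of all
sites, links, squares and cubes whose corners are all $-$.

\begin{lemma}\label{euler}
For a clean configuration $G=-\chi(\mathcal M)-D=\sum_x\omega_x$, where
$\omega_x$ vanishes unless the block at $x$ appears in Table~II.
\end{lemma}

\begin{center}
\begin{tabular}{|c|l|l|c|}\hline
row & $-$ sites & $+$ sites & $\omega$\\ \hline
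1 & $000$ & $100,\ 010,\ 001$ & $-1$\\ \hline
2 & the six corners other than $000,\ 111$ & $111$ & $-1$\\ \hline
3 & $000,\ 100,\ 010$ & $001,\ 110$, at least one of $101,\ 011,\ 111$ & $1$\\ \hline
4 & $000,\ 100,\ 010,\ 001$ & exactly $j\ge2$ of $110,\ 101,\ 011$ & $j-1$\\ \hline
\end{tabular}
\vskip2mm
{\bf Table II.} {\it Blocks of nonzero index, up to permutations of the
axes. Unlisted spins are arbitrary.}
\end{center}

\begin{proof}
Thicken slightly the union of the closed $+$ cubes. The boundary of this
solid is our surface, except that at each point contact it has a thin tube
in place of two discs. The outside of the solid, cut off by a torus high in
the ceiling, retracts on $\mathcal M$. The Euler characteristic of a compact
three-manifold is half that of its boundary. Hence
$2-2g=2\chi(\mathcal M)+2D$.

Assign each cell of $\mathcal M$, and each point contact, to its lowest
corner $x$. If $x$ is $+$, only a point contact can contribute, and it
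belongs to row 2. If $x$ is $-$, it contributes $1-a_1+a_2-a_3$ to
$\chi(\mathcal M)$, where $a_k$ counts the $k$-cells assigned to it. For
$a_1=0$ we get row 1, and for $a_1=1$ we get zero. For $a_1=2$ the
contribution is $-1$ if the square is missing and zero otherwise; allowing
for the point contact gives row 3. For $a_1=3$, with $j$ squares missing, it
is $1-j-a_3$, which gives rows 2 and 4.
\end{proof}

Call a defect of $I$ {\it crowded} if the defects within distance 100 of it
have total weight greater than $l_h$. Let $Q$ be the number of crowded
defects.

\begin{lemma}\label{small}
Flipping the sites of a seat leaves both signs connected within $x+B_4$, so
that the configuration stays clean. It raises $A$ by $l_h$ and $G$ by one.
Furthermore $|G-X|\le CQ$.
\end{lemma}

\begin{proof}[Proof in the tilted case]
A block of row 3 or 4 contains at least four defects. It contains exactly
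four only if its set of $+$ sites is $\{101,011\}$ or $\{001,101,110\}$, up
to permutations. These are the nine blocks produced by the flips a and b.

Each of these flips creates just four defects. No other block contains all
four, and no site is the end of three, so $G$ rises by one. For the latter
reason every $-$ site of $x+B_4$ is joined to the top corner by an increasing
path of $-$ spins, and likewise every $+$ site to the bottom corner.

Now consider a block with $\omega\ne0$ and no crowded defect. In row 1 the
site $000$ must have a $-$ neighbour, say $\bar100$. Each of the paths
$\bar100\to\bar110\to010$ and $\bar100\to\bar101\to001$ then contains a
defect, which makes five in all. This excludes row 1, and row 2 is excluded
symmetrically. So the block is one of the nine, and there is no other defect
nearby. Along an increasing path which avoids the four defects, a $-$ is
therefore never followed by a $+$.

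For type a, this shows that $1\bar11$ and $\bar111$ are $+$. The paths
$100\to200\to201$ and $001\to002\to102$, and their mirror images, show that
all upper neighbours of $101$ and $011$ are $-$. For type b, the paths
$100\to200\to210$ and $010\to020\to120$ are entirely $-$, while
\[
\bar100\to\bar101\to001\,,\qquad 0\bar10\to1\bar10\to1\bar11\to101\,,\qquad
00\bar1\to10\bar1\to11\bar1\to110
\]
are entirely $+$. In both cases flipping back leaves no defect and gives the
spins of Table~I. The flipped sites are ends of reversed links, hence free.
The block is thus an elementary handle, and Lemma~\ref{euler} gives
$|G-X|\le CQ$.
\end{proof}

\begin{proof}[Proof in the flat case]
We first classify the clean finite perturbations of the plane configuration
($+$ for $x_3\le0$) with $A-A_0\le16$ and $G>0$. Let $M_z$ be the set of $-$
sites and $F_z$ the set of flipped sites in the layer $x_3=z$. Counting
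horizontal and vertical cells separately,
\[
G+D=\sum_z\big[\chi(M_z\cap M_{z+1})-\chi(M_z)\big]\,.
\]
Choose $z$ with a positive term. There is a reversed link between the layers
$z$ and $z+1$, so the perimeters of all the sets $F$ add up to at most 14.
Since both signs are connected, neither layer is constant, and $F_z$,
$F_{z+1}$ are nonempty.

A planar set with a hole has perimeter at least 16. Thus $F_z$, $F_{z+1}$ and
their union, intersection and differences have no holes. For such a set
$\chi$ is the number of components. The $\chi$ of its complement is minus the
number of components, counted now with corner contacts as connections. Recall
also that a set of perimeter less than 8 is a single site or a domino.

If $z\le-1$, intersecting with $F_{z+1}$ must split a component of $F_z$.
Both perimeters are then at least 8, which is impossible. If $z=0$, removing
$F_1$ must split a component of $F_0$. If $z\ge1$, adding $F_{z+1}$ must join
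two pieces of $F_z$ which do not touch. In these last two cases $F_z$ has
perimeter at least 8. So $F_{z+1}$ has perimeter at most 6, no other layer is
changed, and $z$ is 0 or 1.

One site of $F_{z+1}$ lies over a $-$ spin and, by connectedness, one lies
over a $+$ spin. Hence $F_{z+1}$ is a domino, $F_z$ has perimeter 8, and
$A-A_0=16$. For $z=0$, the set $F_0$ is a straight or bent row of three
sites, covered in the middle. For $z=1$, the set $F_1$ consists of two sites.
One supports the domino, and the other is next to its free end, either in
line or diagonally. In all these cases $G+D=1$. The bent and the diagonal
arrangements have a point contact, so $G=0$. The others have none, and they
are the types c and d. Both signs are evidently connected in $B_4$ for these
two types.

Next take any clean configuration, and a cube which contains a defect but has
no end of a defect on its surface. On this surface the spins depend only on
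$x_3$ and are nonincreasing. Both signs occur there, by connectedness. So the
surface carries a plane configuration, and we may {\it flatten} the cube by
extending this plane inside. Flattening changes only free spins, keeps the
configuration clean, removes the defects inside and creates none.

Around an uncrowded defect there is such a cube of radius at most 35, because
at most 32 ends have to be avoided. Its content has weight at most 16. By the
classification, flattening lowers $G$ by one if the content is an elementary
handle, and leaves $G$ unchanged otherwise. Repeat this until only defects
which were originally crowded remain. At most $CQ$ of the elementary handles
have then been left, and the remaining $G$ is at most $CQ$ by
Lemma~\ref{euler}.
\end{proof}

\subsection{$\beta$ dependence of the mean area}

For a pattern $\xi$ on a box $B_R$, let $P_x(\xi)$ be the probability that
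the uncleaned configuration $s$ shows $\xi$ on $x+B_R$, and put
\begin{equation}
\N(\xi)=\sum_{x:\,-R\le t(x)\le L_t+R}P_x(\xi)\ \le\ CA_0L_t\,.
\label{count}
\end{equation}
The sum includes every occurrence of a nonconstant pattern. Fix an integer
$m>K$. We call $\xi$ {\it anchored} if it contains a straight segment of $m$
plus spins and one of $m$ minus spins. Let $Z_0$ be the number of
configurations without defects.

\begin{lemma}\label{area}
The following hold uniformly.
\begin{description}
\item{\rm(i)} $P(s_x\ne\bar s_x\,|\,I)=o(1)$.
\item{\rm(ii)} Let $c,c'$ be clean and differ only in the interior of a box of
fixed size. Suppose that in this box each of them is nonconstant and has a
connected set of $-$ sites. Then
$P(\bar s=c)=(1+o(1))\,e^{-2\beta(|\partial c|-|\partial c'|)}P(\bar s=c')$.
\item{\rm(iii)} $P(\bar s=c)\le Z_0^{-1}e^{-2\beta(|\partial c|-A_0)+o(A_0)}$,
and $\av A=(1+o(1))A_0$.
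\item{\rm(iv)} If $\xi$ is anchored, $\N(\xi)\le CA_0$.
\end{description}
\end{lemma}

\begin{proof}
Let $P^+$ and $Z^+$ refer to the model with a $+$ ceiling. A closed surface
$\gamma$ which does not separate floor from ceiling can be erased by flipping
its interior. So $\gamma\subset\partial s$ has probability at most
$e^{-2\beta|\gamma|}$, under $P$ and under $P^+$. Separating surfaces can be
erased in pairs. The usual count of connected surfaces gives
\begin{equation}
\sum_{\gamma\ {\rm connected},\ |\gamma|\ge k}|\gamma|\,e^{-2\beta|\gamma|}
\le A_0L_t\,(Ce^{-2\beta})^k\,.
\label{peierls}
\end{equation}
A separating surface has at least $A_0$ plaquettes, so such surfaces
contribute $o(1)$. The Peierls argument therefore gives
$\delta\equiv\max_xP^+(s_x=-)=o(1)$.

(i) By (\ref{char}), given $I$ the spins below it form an Ising model with $+$
boundary condition. Those above form one with $-$ boundary condition,
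conditioned on a decreasing event. By the FKG inequality~\cite{fkg} the
probability in question is at most $\delta$.

(ii) By (i) we may restrict both events to configurations with $s=\bar s$ on
the box. Replacing $c$ by $c'$ on the box is a bijection between the
restricted events, because the paths in (\ref{char}) can be rerouted inside
the box. It changes all weights by the stated factor.

(iii) Erasing $\partial c$ gives
$P(\bar s=c)\le e^{-2\beta|\partial c|}Z^+/Z$. To bound $Z$ from below,
multiply a configuration $c_0$ without defects by a configuration of the
$P^+$ model which is $+$ on all cubes touching $\partial c_0$. The product has
$\partial c_0$ as a separating component. It has at most $CL_t$ such
components, so it is obtained at most $CL_t$ times. By FKG,
\[
Z\ge(CL_t)^{-1}Z_0\,e^{-2\beta A_0}(1-\delta)^{CA_0}Z^+\,.
\]
Since $\log L_t=o(A_0)$, the first claim follows. There are at most
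$A_0L_tC^a$ interfaces of area $a$. Summing over $a\ge(1+\theta)A_0$, for any
fixed $\theta>0$, gives the second claim.

(iv) Occurrences whose box meets $I$ contribute at most $C\av A$. At any other
occurrence $\bar s$ is constant on the box, so some component $\gamma$ of
$\partial s\setminus I$ separates the two segments. This forces
$|\gamma|\ge m$. A given $\gamma$ is such a component with probability at most
$e^{-2\beta|\gamma|}$: if it is separating, erase it together with $I$ and sum
over $I$. Now apply (\ref{peierls}) with $k=m$.
\end{proof}

\subsection{Density of seats}

Write $\vee$ and $\wedge$ for the sitewise maximum and minimum, and put
$\epsilon=e^{-4\beta}$. A link is {\it opposite} in two patterns if it reads
$+-$ in one and $-+$ in the other.

\begin{lemma}\label{four}
If $\xi$ and $\eta$ have the same domain and $j$ opposite links, then
\begin{align}
P_x(\xi)\,P_{x'}(\eta)&\le\epsilon^jP_x(\xi\vee\eta)\,P_{x'}(\xi\wedge\eta)
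\qquad\text{for }t(x)\le t(x')\,,\label{ad1}\\
\N(\xi)\,\N(\eta)&\le\epsilon^j\N(\xi\vee\eta)\,\N(\xi\wedge\eta)\,.\label{ad2}
\end{align}
\end{lemma}

\begin{proof}
The four functions theorem~\cite{ad} concerns nonnegative functions on a
finite distributive lattice. It states that if
$f_1(\alpha)f_2(\alpha')\le f_3(\alpha\vee\alpha')f_4(\alpha\wedge\alpha')$
for all $\alpha,\alpha'$, then
$(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

We keep the pattern at the origin and move the walls. Seen from $x$, the floor
is at level $a=-t(x)$. Consider the pairs $(s,a)$ in which $s$ is $+$ for
$t\le a$ and $-$ for $t>a+L_t$, with $a$ in the range given by (\ref{count}).
They form a distributive lattice under maximum and minimum of both entries.
Checking link by link,
\[
|\partial s|+|\partial s'|=|\partial(s\vee s')|+|\partial(s\wedge s')|
+2\,\#\{\text{opposite links}\}\,.
\]
Take for $f_1,\dots,f_4$ the weight $e^{-2\beta|\partial s|}$ times the
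indicators of $\xi,\eta,\xi\vee\eta,\xi\wedge\eta$, with an extra factor
$\epsilon^j$ in $f_3$. Fixing the two floor levels gives (\ref{ad1}). Summing
over all levels gives (\ref{ad2}), since each value of $t$ is taken by the
same number of sites.
\end{proof}

\begin{lemma}\label{seats}
Every nonconstant pattern $\eta$ without defects on a fixed box satisfies
$\N(\eta)\ge A_0/C$. Moreover $\av{|Y-\mu_0A_0|}=o(A_0)$, and the same holds
in proportion for the seats above each parallelogram of the Theorem.
\end{lemma}

\begin{proof}
Let $\T$ be the projection of the lattice along $u$, a triangular torus with
$A_0$ vertices. A {\it window} is an $r\times r$ rhombus of $\T$. It is
{\it good} if $\bar s$ has no defect in the prism above it. The interface in
that prism is then a piece of stepped surface. We label a good window by this
piece, up to translation along $u$, and give all other windows the label
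``bad''. By Lemma~\ref{area}(iii) the mean number of defects is $o(A_0)$, so a
randomly placed window is good with probability $1-o(1)$. In the flat case a
good window carries a plane.

{\it Local statistics in the tilted case.} Along a subsequence, the label of a
random window converges in law, for every $r$, to the marginal of a translation
invariant measure $\nu$ on tilings. The links above a triangle of $\T$ form an
increasing path from floor to ceiling, so it carries $1+2k$ plaquettes if it
has $k$ defects. Since $I$ has on average $n_iA_0+o(A_0)$ plaquettes normal to
$e_i$, the lozenge densities of $\nu$ are $p$. To identify $\nu$ we bound the
Shannon entropy $\mathsf S(I)$ from both sides.

Pack $\T$ with disjoint windows, leaving out $o(A_0)$ vertices. Let the stepped
surface bounding $\{t\le L_t/2\}$ vary inside each window. Fact b] of sect.~2,
with $r$ arbitrarily large, gives $\log Z_0\ge A_0(S(p)-o(1))$. By
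Lemma~\ref{area}(iii) the same lower bound holds for $\mathsf S(I)$.

For the upper bound, call a plaquette of $I$ {\it inner} if it lies above a good
window, at distance at least 3 from its boundary. Shift the packing at random.
The mean number of other plaquettes is at most $CA_0/r+o(A_0)$, with $C$
independent of $r$. Given the labels, we can reconstruct $I$ by exploring it from
one plaquette. Once a plaquette above a good window is found, the label gives all
the others above that window. For each plaquette which is not inner, we record
which of its neighbours belong to $I$. Using subadditivity and concavity of the
entropy, we get
\[
\mathsf S(I)\le\frac{A_0}{r^2}\,\mathsf S(\text{label of a random window})
+\frac{CA_0}r+o(A_0)\,.
\]
Thus $\nu$ has entropy at least $S(p)$ per lozenge, and $\nu=\pi_p$ by fact a].

An average over $\T$, or over a parallelogram, is an average of averages over
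windows, up to boundary terms. By ergodicity the latter are close in mean to
their expectation when $r$ is large. Hence the number of occurrences of $\eta$ in
$\bar s$, divided by $A_0$, converges in mean to $\pi_p(\eta)>0$. In the flat case
it converges to 1. With Lemma~\ref{area}(i) this proves the first claim. It also
proves the second, provided that few seats are lost because their sites are not
free.

{\it The walls.} Fix $i$ with $n_i>0$. Let $v_k(x)$ be the probability that the
spin at $x+je_i$ is $+$ for $-k<j\le0$ and $-$ for $0<j\le k$. A point reflection
exchanging floor and ceiling, combined with a spin flip, gives
$v_k(x)=v_k(x^*)$, where $x^*=x_0-x$ for a suitable site $x_0$.

Let $|t(x)|\le10$ and $0\le d\le d_0$, with $d_0$ fixed. Apply (\ref{ad1}) on the
segment $-m<j\le m+d$, with $x'=x^*-de_i$, to the two patterns which change from
$+$ to $-$ after $j=0$ and after $j=d$. This gives
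\[
v_{m+d_0}(x)\,v_{m+d_0}(x^*)\le v_m(x+de_i)\,v_m(x^*-de_i)\,,
\]
that is, $v_{m+d_0}(x)\le v_m(x+de_i)$. Sum over $x$ and $d$. Each site appears on
the right at most $1+20/n_i$ times, so Lemma~\ref{area}(iv) yields
\[
\sum_{|t(x)|\le10}v_{m+d_0}(x)\le CA_0/d_0\,,
\]
with $C$ independent of $d_0$. On average, all but $o(A_0)$ links of $I$ lie on
lattice lines without defects. By Lemma~\ref{area}(i), almost all of these are
centres of the segment counted by $v_{m+d_0}$. As $d_0$ is arbitrary, the mean
number of links of $I$ with $|t|\le10$ is $o(A_0)$. The same argument applies at
the ceiling.
\end{proof}

Let us evaluate $\mu_0$ in the tilted case. On a stepped surface, each seat is
equivalent to the presence of the lozenges of four links:
\[
\text{a}:\ \ 0\bar10|000,\ \ 1\bar11|101,\ \ \bar100|000,\ \ \bar111|011\,;\qquad
\text{b}:\ \ 101|111,\ \ 000|010,\ \ 100|200,\ \ 11\bar1|110\,.
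\]
Indeed, a frustrated link joins the last $+$ site on one line of direction $u$ to
the first $-$ site on another, and this fixes the relative heights of the four
lozenges. By fact c], $\mu_0$ is therefore a sum of nine determinants of order
four. For the orientation $(1,1,1)$, eq.~(\ref{kappa}) gives
\begin{align*}
\pi({\rm a})&=\frac1{81}\begin{vmatrix}
1&-\rho&1&\rho-1\\ -\rho&1&\rho-1&2-2\rho\\
-\rho&\rho/2&1&-\rho\\ \rho/2&-\rho/2&-\rho&1\end{vmatrix}
=\frac{(2-\rho)(2+7\rho-16\rho^2+9\rho^3)}{324}\,,\\
\pi({\rm b})&=\frac1{81}\begin{vmatrix}
1&-\rho&\rho-1&\rho/2\\ -\rho&1&\rho/2&\rho-1\\
-\rho&\rho-1&1&\rho-1\\ \rho-1&-\rho&\rho-1&1\end{vmatrix}
=\frac{(2\rho-1)(2-\rho)^2}{108}\,,
\end{align*}
and so
\begin{equation}
\mu_0=3\pi({\rm a})+6\pi({\rm b})
=\frac{(2-\rho)(9\rho^3-28\rho^2+37\rho-10)}{108}\simeq0.0710\,.
\label{mu111}
\end{equation}

\subsection{Density of crowded defects}

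\begin{lemma}\label{crowd}
$\av Q\le CA_0e^{-20\beta}$ in the tilted case and $\av Q\le CA_0e^{-34\beta}$ in
the flat case. In particular $\av Q=o(\lambda)$.
\end{lemma}

\begin{proof}
Put $\phi(x)=x_1+x_2+x_3$ in the tilted case and $\phi(x)=x_3$ in the flat case.
Given $r$, let $T=3r$ and $R=5r+m+1$. For $|j|\le T$ let $\eta_j$ be the pattern on
$B_R$ which is $+$ exactly where $\phi\le j$. By Lemma~\ref{seats},
$\N(\eta_j)\ge A_0/C$.

Let $\xi$ be any pattern on $B_R$, with $q_j$ reversed links between the levels
$\phi=j$ and $\phi=j+1$. These links are opposite in $\xi$ and $\eta_j$, and remain
so when $\xi$ is replaced by $\xi\vee\eta_{j-1}$. Hence (\ref{ad2}) gives
\begin{align*}
\N(\xi)\,\N(\eta_{-T})&\le\epsilon^{q_{-T}}\,\N(\xi\vee\eta_{-T})\,
\N(\xi\wedge\eta_{-T})\,,\\
\N(\xi\vee\eta_{j-1})\,\N(\eta_j)&\le\epsilon^{q_j}\,\N(\xi\vee\eta_j)\,
\N\big((\xi\vee\eta_{j-1})\wedge\eta_j\big)\,,\qquad -T<j\le T\,.
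\end{align*}
The last pattern lies between $\eta_{j-1}$ and $\eta_j$. It is therefore anchored,
and its count is at most $CA_0$. Chaining the inequalities, we obtain
\begin{equation}
\N(\xi)\le\frac{C}{A_0}\;\epsilon^{\sum_jq_j}\;\N(\xi\wedge\eta_{-T})\,
\N(\xi\vee\eta_T)\,.
\label{slice}
\end{equation}
The exponent counts every defect of weight 2 in $B_r$. Insert the trivial bound
(\ref{count}) and sum over the finitely many $\xi$. For any fixed $r$ and $w\ge1$
this gives
\begin{equation}
\av{\#\{x:\ s\text{ has at least $w$ defects of weight 2 in }x+B_r\}}
\le CA_0L_t^2\,\epsilon^w\,.
\label{crude}
\end{equation}
From now on fix an even $w\ge2K+34$ and take $r=102+3w$. Recall that every defect of
$\bar s$ is a defect of $s$.

{\it Tilted case.} Let $\xi$ be the pattern of $s$ on $B_R$ around a crowded defect.
It has at least five defects in $B_r$. By (\ref{crude}), with $R$ in place of $r$,
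the patterns with $w$ or more defects contribute at most $CA_0\epsilon^5$.

Suppose that $\xi$ has fewer than $w$ defects. A line of $B_R$ with $k\ge1$ defects
has at most $3k$ frustrated links. Since $I$ is connected and leaves the box, $B_r$
contains at least $3w$ frustrated links. One of them thus lies on a line without
defects, which is $+$ before this link and $-$ after it. By the choice of $R$, the
first $m$ sites of the line have $\phi\le-T$ and the last $m$ have $\phi>T$. It
follows that both $\xi\wedge\eta_{-T}$ and $\xi\vee\eta_T$ are anchored. Then
(\ref{slice}) and Lemma~\ref{area}(iv) give $\N(\xi)\le CA_0\epsilon^5$, as
required.

{\it Flat case.} For the defects of weight 1 we use Gaussian domination~\cite{fss}.
Give each horizontal link $xy$ the weight $\exp[-\frac\beta2(s_x-s_y-h_{xy})^2]$,
with $h_{xy}\in\{0,\pm2\}$, and call the partition function $Z(h)$. Reflection in
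two opposite vertical planes bisecting links gives $Z(h)^2\le Z(h')Z(h'')$, where
$h',h''$ are the two symmetrized halves of $h$ and vanish on the bisected links. A
maximizer with the fewest nonzero entries must therefore be $h=0$.

From $Z(h)\le Z(0)$ it follows that $k$ given horizontal links are frustrated, with
given signs, with probability at most $e^{-2\beta k}$. Among $w$ defects at least
$w/2$ have the same weight. Together with (\ref{crude}), this shows that the boxes
$x+B_r$ with $w$ or more defects have mean number at most
$CA_0L_t^2e^{-\beta w}\le CA_0e^{-34\beta}$.

Around any remaining crowded defect, some cube of radius between $102$ and $102+2w$
has no end of a defect on its surface. Flatten it as in sect.~4.1. The area drops by
at least 17, and Lemma~\ref{area}(ii) applies. The new interface meets the cube, and
for a given centre it has at most $C$ preimages. These defects therefore contribute
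at most $Ce^{-34\beta}\av A$.
\end{proof}

\subsection{Genus distribution function}

We can now prove the Theorem. Healing is a bijection between clean configurations
with a marked elementary handle and clean configurations with a marked seat. By
Lemmas~\ref{small} and \ref{area}(ii), it lowers $G$ by one and divides the
probability by $(1+o(1))e^{-2\beta l_h}$. It leaves $J$ unchanged unless the marked
handle has a crowded defect. Hence, uniformly over functions with $|f|\le1$,
\[
\av{X\,f(G,J)}=e^{-2\beta l_h}\av{Y\,f(G+1,J)}+o(\lambda)+O(\av Q)\,.
\]
Lemmas~\ref{small} and \ref{crowd} allow us to replace $X$ by $G$, and
Lemma~\ref{seats} to replace $Y$ by $\mu_0A_0$. Thus
\begin{equation}
\av{G\,f(G,J)}=\lambda\av{f(G+1,J)}+o(\lambda)\,.
\label{stein}
\end{equation}
Taking the supremum over $f$ gives (\ref{rec}). Taking $f=1$ and using
Lemma~\ref{area}(iii) gives a].

For b], fix $\theta>0$ and let $f$ be $(G-\lambda)/(\theta\lambda)$, truncated to
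$[-1,1]$. Then (\ref{stein}) gives
\[
\av{|G-\lambda|}\le\theta\lambda+\av{(G-\lambda)f(G)}
\le\theta\lambda+\theta^{-1}+o(\lambda)\,,
\]
and $\theta$ is arbitrary.

For c], regard $P_k=P(G=k,\,\cdot\,)$ as a function of $J$, with the $\ell^1$ norm.
By (\ref{rec}) and induction, $\|P_k-\lambda^kP_0/k!\|\to0$ for each $k$. Since
$\av G$ and $\lambda$ are bounded, the terms with large $k$ are uniformly small in
total, and the sum of these norms over all $k$ tends to zero as well. In particular
$P(J)=e^\lambda P_0(J)$ up to an error $o(1)$ in norm. This proves (\ref{poisson}).

Finally let $X_1,\dots,X_q$ count the elementary handles above the $q$
parallelograms. Restricting the bijection to the $j$-th one gives
\[
\av{X_j\,f(X_1,\dots,X_q)}
=\frac\lambda q\,\av{f(X_1,\dots,X_j+1,\dots,X_q)}+o(\lambda)\,.
\]
The same induction now yields a product of Poisson laws of mean $\lambda/q$. \qed

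\subsection{Genus dependence of the width}

Suppose that $\lambda$ tends to a positive finite limit, and fix $g$. By
(\ref{poisson}), the law of $J$ given genus $g$ approaches the unconditioned law in
total variation. With probability $1-o(1)$, the true interface differs from $J$ by at
most $5(g-1)$ spins. Thus the width of the bare interface, like any other function of
it, has asymptotically the same distribution for every genus.

This does not conflict with the growth of the stiffness found in ref.~\cite{cgm} at
higher temperature on small lattices, but it suggests a finite size effect. In their
Table~V\,b one more handle adds about $0.08$, $0.04$ and $0.02$ to the squared width
at $L_s=14$, $20$ and $32$. A term of roughly the form $(g-1)/L_s^2$ would lower the
slope of a logarithmic fit at fixed genus, as observed. This last remark is a reading
of their data and is not part of the Theorem.

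\section{Conclusion}

We have proved that at low temperature the handles of a 3D Ising interface form a
Poisson gas, whose number is independent of the surface that carries it. This holds
for the rigid flat interface and for rough interfaces of every generic orientation.
The density of handles per plaquette is asymptotic to $8e^{-32\beta}$ in the first
case and to $\mu_0e^{-16\beta}$ in the second, with $\mu_0$ given by
eq.~(\ref{mu111}) for the diagonal orientation. The value $l_h\sim14$ of
ref.~\cite{cgm} is therefore an effective exponent for the range in which it was
fitted. Three cases remain open: orientations with exactly one vanishing component,
transverse sizes beyond (\ref{limit}), and the flat interface above its roughening
temperature.

\end{document}
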